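\documentclass[journal,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\aI}{\alpha_{\mathtt{I}}}
\newcommand{\aII}{\alpha_{\mathtt{II}}}
\newcommand{\CID}{C_{\mathtt{ID}}}

\begin{document}

\title{Matching Bounds for Identification via Channels\\ at All Error Probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
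\maketitle

\begin{abstract}
Matching single-shot bounds are derived for identification via channels with type I error probability $\ep$ and type II error probability $\delta$. They yield a formula for the $(\ep,\delta)$-identification capacity of every general channel with finite alphabets, for all $\ep+\delta<1$; such a formula was previously known for $\delta=0$. They also show that the second-order rate of a discrete memoryless channel is that of transmission with error probability $\ep+\delta$. The converse sharpens Watanabe's minimax converse, and its residual terms are optimal up to an additive constant. Finally, for the binary erasure channel, the third-order term is shown to be $\frac12\log n$, so that identification and transmission differ at this order.
\end{abstract}

\section{Introduction}

In identification via channels, the receiver only has to decide whether one particular message was sent. Ahlswede and Dueck \cite{AD89} discovered that a randomized encoder then supports doubly exponentially many messages, at a rate equal to the transmission capacity. Han and Verd\'u \cite{HV92,HV93} proved the strong converse by replacing the encoding distributions with $M$-types and counting the latter, a step now known as channel resolvability. See \cite{BMZ24} for a survey of converse techniques.

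The problem is more delicate when the error probabilities affect the optimal rate. This happens at the first order for channels without the strong converse property, and at the second order for discrete memoryless channels (DMCs). Hayashi \cite{Hay06} proved an achievability bound governed by the $\ep$-quantile of the information spectrum, where $\ep$ is the type I error probability. For the converse, Steinberg \cite{Ste98} proposed to truncate the channel, but his counting argument has a gap \cite[Remark 2]{Hay06}. Watanabe \cite{Wat22} avoided the gap by using one truncation, defined through an auxiliary output distribution, for all messages. His minimax converse is governed by the $(\ep+\delta)$-quantile, where $\delta$ is the type II error probability.

The two bounds meet when $\delta$ vanishes, and in that regime \cite{Wat22} determined both the general capacity formula and the second-order rate. The second-order result has since been extended to the Gaussian channel \cite{Liu24} and, again with $\delta\to0$, to identification with feedback \cite{MDJ26}. To our knowledge, the gap between the two quantiles has remained open for every $\delta>0$.

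In this paper, we close this gap. Our converse counts $M$-types as in \cite{HV92,HV93}, but it compares the encoder of one message with the acceptance region of another, instead of comparing two output distributions. This allows the truncation to depend on the message, and it controls the two error probabilities separately. As a first consequence, the residual term $2\log(1/\eta)$ of the minimax converse is reduced to $\log(1/\eta)$, and we show that no further reduction is possible. Our code is that of \cite{AD89,Hay06} with one change: the receiver detects when decoding has failed, and then accepts on a prescribed set of outputs. Each such acceptance trades a type I error for a type II error. A connection between identification and erasure decoding was found earlier by Ahlswede, Cai, and Zhang \cite{ACZ96}, for codes with zero type I error.

These bounds give the $(\ep,\delta)$-identification capacity of general channels. It is symmetric in $\ep$ and $\delta$. It equals the upper bound of \cite{Wat22} when single outputs have vanishing probability, but it can be strictly smaller otherwise. For DMCs, we obtain the second-order rate $\sqrt{V_{\ep+\delta}}\,\Phi^{-1}(\ep+\delta)$. We then determine the third-order term for the binary erasure channel, which requires separate arguments in both directions.

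\paragraph*{Notation}
All alphabets are finite, input alphabets have at least two elements, and logarithms are natural unless a base is shown. We write $[m]=\{1,\ldots,m\}$ and $[t]_+=\max\{t,0\}$. For an input distribution $P$ and a channel $W$, the joint distribution is $P\times W$ and the output distribution is $PW$. The variational distance is $d(P,Q)=\frac12\|P-Q\|_1$. An $M$-type is the empirical distribution of a sequence of length $M$; there are at most $|\cX|^M$ of them on $\cX$. The standard Gaussian distribution function is $\Phi$.

\section{Problem Formulation of Identification via Channels}

Let $W$ be a channel from $\cX$ to $\cY$. An $(N,\ep,\delta)$-ID code consists of distributions $P_1,\ldots,P_N$ on $\cX$ and acceptance regions $\cD_1,\ldots,\cD_N\subset\cY$ such that
\begin{align*}
P_iW(\cD_i^c)\le\ep,\qquad P_jW(\cD_i)\le\delta\qquad\text{for all $i$ and all $j\ne i$}.
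\end{align*}
For $\ep+\delta<1$, let $N^\star(\ep,\delta|W)$ be the largest $N$ for which such a code exists. As in \cite{Wat22}, the decoder is deterministic. For comparison, $M^\star(\lambda|W)$ denotes the largest size of a transmission code with average error probability at most $\lambda$.

For $(X,Y)\sim P\times W$, let $\imath(X,Y)=\log\frac{W(Y|X)}{PW(Y)}$ be the information density. Our bounds split its lower tail according to a set $\cB\subset\cY$:
\begin{align*}
\aI(P,\gamma,\cB)&:=\Pr\big(\imath(X,Y)\le\gamma,\ Y\notin\cB\big),\\
\aII(P,\gamma,\cB)&:=\Pr\big(\imath(X,Y)\le\gamma,\ Y\in\cB\big).
\end{align*}
If no output has large probability, the tail can be split in any proportion.

\begin{lemma}\label{lem:split}
Let $\ep,\delta\ge0$ and $\Pr(\imath(X,Y)\le\gamma)\le\ep+\delta$. Then some $\cB\subset\cY$ satisfies $\aII(P,\gamma,\cB)\le\delta$ and $\aI(P,\gamma,\cB)\le\ep+\max_yPW(y)$.
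\end{lemma}
\begin{IEEEproof}
Take $\cB$ maximal subject to $\aII\le\delta$. If $\cB=\cY$, then $\aI=0$. Otherwise, maximality gives $\aII>\delta-\max_yPW(y)$, and the claim follows from $\aI+\aII\le\ep+\delta$.
\end{IEEEproof}

\section{Hypothesis Testing}

For distributions $P_Z,Q_Z$ and $0\le\lambda<1$, let $\beta_\lambda(P_Z,Q_Z)$ be the least $Q_Z$-probability of acceptance among randomized tests that accept with $P_Z$-probability at least $1-\lambda$. This is a linear program, and its dual is
\begin{align}\label{eq:dual}
\beta_\lambda(P_Z,Q_Z)=\max_{t\ge0}\Big[\sum_z\min\{tP_Z(z),Q_Z(z)\}-t\lambda\Big].
\end{align}
For a channel $W$, put
\begin{align*}
\beta_\lambda(W):=\min_P\max_Q\beta_\lambda(P\times W,P\times Q),
\end{align*}
where $Q$ ranges over distributions on $\cY$. Both extrema are attained, and their order is immaterial \cite{Pol13}. The uniform $Q$ shows that $\beta_\lambda(W)>0$, and a test that ignores its observation shows that $\beta_\lambda(W)\le1-\lambda$. The minimax converse \cite[Corollary 2]{Wat22} states that, for $0<\eta<1-\ep-\delta$,
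\begin{align}\label{eq:wat}
\log\log N^\star(\ep,\delta|W)\le-\log\beta_{\ep+\delta+\eta}(W)+\log\log|\cX|+2\log(1/\eta)+2.
\end{align}

\section{Main Result: Matching Single-Shot Bounds}

\subsection{Converse}

A \emph{sub-channel} of $W$ is a function $\bar W$ with $0\le\bar W(y|x)\le W(y|x)$. We write
\begin{align*}
P\bar W(y):=\sum_xP(x)\bar W(y|x),\qquad K(\bar W):=\sum_y\max_x\bar W(y|x).
\end{align*}
The next lemma is a form of the soft covering lemma \cite{Hay06,Ooh13,Cuf13,Wat22}; we include its short proof.

\begin{lemma}\label{lem:cover}
If $\tilde P$ is the empirical distribution of $M$ independent samples from $P$, then
\begin{align*}
\E\sum_y\big[P\bar W(y)-\tilde P\bar W(y)\big]_+=\E\,d(P\bar W,\tilde P\bar W)\le\frac12\sqrt{\frac{K(\bar W)}{M}}.
\end{align*}
\end{lemma}
\begin{IEEEproof}
For each $y$, the difference has mean zero, which gives the equality. Its variance is at most $P\bar W(y)\max_x\bar W(y|x)/M$, and its expected absolute value is at most the square root of this. Sum over $y$, and apply the Cauchy--Schwarz inequality with $\sum_yP\bar W(y)\le1$.
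\end{IEEEproof}

\begin{theorem}\label{thm:converse}
Let $\{(P_i,\cD_i)\}_{i=1}^N$ be an $(N,\ep,\delta)$-ID code, and let $\bar W_1,\ldots,\bar W_N$ be arbitrary sub-channels of $W$. If $N>|\cX|^M$ for an integer $M\ge1$, then there exist $i\ne j$ such that
\begin{align}\label{eq:converse}
P_j\bar W_j(\cD_i)\le\delta,\qquad P_j\bar W_j(\cD_i^c)\le\ep+\frac12\sqrt{\frac{K(\bar W_j)}{M}}.
\end{align}
\end{theorem}
\begin{IEEEproof}
The first inequality holds for all $i\ne j$. For the second, put $s_i=\frac12\sqrt{K(\bar W_i)/M}$, and for an $M$-type $\tilde P$ define
\begin{align*}
u_i(\tilde P):=\tilde PW(\cD_i^c),\qquad v_i(\tilde P):=\sum_y\big[P_i\bar W_i(y)-\tilde P\bar W_i(y)\big]_+-s_i.
\end{align*}
When $\tilde P$ is the empirical distribution of $M$ samples from $P_i$, we have $\E u_i\le\ep$, and $\E v_i\le0$ by Lemma \ref{lem:cover}. Hence each message $i$ has an $M$-type $\tilde P_i$ with $u_i(\tilde P_i)+v_i(\tilde P_i)\le\ep$.

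Since $N>|\cX|^M$, two messages $i\ne j$ have the same $M$-type $\tilde P$. Evaluating at $\tilde P$ and regrouping, we get
\begin{align*}
(u_i+v_j)+(u_j+v_i)\le2\ep.
\end{align*}
After exchanging $i$ and $j$ if necessary, $u_i+v_j\le\ep$. Since $\bar W_j\le W$, it follows that
\begin{align*}
P_j\bar W_j(\cD_i^c)\le\tilde P\bar W_j(\cD_i^c)+v_j+s_j\le u_i+v_j+s_j\le\ep+s_j.
\end{align*}
\end{IEEEproof}

\begin{remark}
Let every $\bar W_i$ be the restriction of $W$ to $\{W(y|x)\le e^\gamma Q(y)\}$ for one fixed $Q$, and add the two inequalities in \eqref{eq:converse}. This gives \cite[Theorem 1]{Wat22} with its square-root term halved. The obstacle to the argument of \cite{Ste98} is that $\tilde P_i=\tilde P_j$ does not imply $\tilde P_i\bar W_i=\tilde P_j\bar W_j$ when the truncations differ. The proof above never compares these two measures.
\end{remark}

\begin{corollary}\label{cor:spectrum}
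If an $(N,\ep,\delta)$-ID code with $N>|\cX|^M$ exists, then for every $\gamma$ there are $P$ and $\cB$ such that
\begin{align*}
\aI(P,\gamma,\cB)\le\ep+\frac12\sqrt{\frac{e^\gamma}{M}},\qquad\aII(P,\gamma,\cB)\le\delta.
\end{align*}
\end{corollary}
\begin{IEEEproof}
Let $\bar W_j(y|x)=W(y|x)\mathbf{1}[W(y|x)\le e^\gamma P_jW(y)]$, so that $K(\bar W_j)\le e^\gamma$. For the pair given by Theorem \ref{thm:converse}, take $P=P_j$ and $\cB=\cD_i$.
\end{IEEEproof}

A different choice of sub-channels improves \eqref{eq:wat}.

\begin{corollary}\label{cor:minimax}
For $0<\eta<1-\ep-\delta$,
\begin{align*}
\log\log N^\star(\ep,\delta|W)\le-\log\beta_{\ep+\delta+\eta}(W)+\log\log|\cX|+\log(1/\eta)-1.
\end{align*}
\end{corollary}
\begin{IEEEproof}
Put $\lambda=\ep+\delta+\eta$, $\beta=\beta_\lambda(W)$, and $M=\lfloor1/(16\eta\beta)\rfloor+1$. Suppose that a code with $N>|\cX|^M$ exists. For each $j$, choose $Q_j$ with $\beta_\lambda(P_j\times W,P_j\times Q_j)\ge\beta$, and let $t_j$ attain the maximum in \eqref{eq:dual} for this pair. Since $\beta>0$, we have $t_j>0$. With $K_j=1/t_j$, the sub-channel $\bar W_j(y|x)=\min\{W(y|x),K_jQ_j(y)\}$ satisfies
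\begin{align*}
K(\bar W_j)\le K_j,\qquad P_j\bar W_j(\cY)\ge\lambda+K_j\beta.
\end{align*}
Adding the two inequalities in \eqref{eq:converse}, we find a $j$ with
\begin{align*}
\eta\le\frac12\sqrt{\frac{K_j}{M}}-K_j\beta\le\frac1{16M\beta}<\eta,
\end{align*}
which is a contradiction. Thus $\log N^\star\le M\log|\cX|$. Finally, $\eta\beta\le\eta(1-\eta)\le1/4$ gives $M\le5/(16\eta\beta)\le1/(e\eta\beta)$.
\end{IEEEproof}

No bound of this form can be better by more than an additive constant. The following example uses polynomials as messages, as in \cite{VW93}.

\begin{proposition}\label{prop:tight}
Fix $\ep,\delta>0$ with $\ep+\delta<1$. There is $c>0$ such that, for every sufficiently small $\eta>0$ and every integer $K\ge1$, there are channels with arbitrarily large $|\cX|$ satisfying
\begin{align*}
\beta_{\ep+\delta+\eta}(W)\ge\frac{\eta}{4K},\qquad\log N^\star(\ep,\delta|W)\ge\frac{cK}{\eta^2}\log|\cX|.
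\end{align*}
For these channels, the two sides of Corollary \ref{cor:minimax} differ by at most $\log(4/c)$.
\end{proposition}
\begin{IEEEproof}
Let $w=\min\{\ep,\delta\}$. For odd $m$, let $\kappa_m=2^{-m}\binom{m-1}{(m-1)/2}$; then $\kappa_m\le1/2$ and $\kappa_m\sim(2\pi m)^{-1/2}$. Take the largest odd $m$ with $w\kappa_m\ge8\eta$, and write $\kappa=\kappa_m$. For small $\eta$, we have $m=\Theta(\eta^{-2})$ and $\ep+\delta+w\kappa/4<1$.

Let $L$ be a large prime, and let $\cZ\subset\mathbb{F}_L$ be the union of disjoint sets $\cZ_1,\ldots,\cZ_K$ of size $m$. On input $(z,u,z',u')\in\cX=\cZ\times\mathbb{F}_L^3$, the channel outputs
\begin{itemize}
\item with probability $w$, a pair $(k,\sigma)$, where $z\in\cZ_k$ and the function $\sigma:\cZ\times\mathbb{F}_L\to\{\pm1\}$ is uniformly random subject to $\sigma(z,u)=1$;
\item with probability $p_0=\ep-w(\frac12-\kappa)$, a symbol $\mathsf e_0$;
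\item with probability $p_1=\delta-w(\frac12+\frac34\kappa)$, a symbol $\mathsf e_1$;
\item otherwise, the pair $(z',u')$.
\end{itemize}
The first three cases have total probability $\ep+\delta+w\kappa/4\ge\ep+\delta+2\eta$. Let $Q$ spread mass $1/2$ uniformly over all pairs $(k,\sigma)$ and put mass $1/4$ on each of $\mathsf e_0,\mathsf e_1$. On these outputs $W\le4KQ$. For any $P$, a test that accepts with $P\times W$-probability at least $1-\ep-\delta-\eta$ must accept $P\times W$-mass at least $\eta$ on these outputs. This proves the bound on $\beta$.

The messages are the polynomials $g$ over $\mathbb{F}_L$ of degree at most $Km/2$, so that $\log N\ge\frac{Km}2\log L\ge\frac{Km}8\log|\cX|$. The encoder sends $(z,g(z),z',g(z'))$ with $z$ uniform on $\cZ$ and $z'$ uniform on $\mathbb{F}_L$. The acceptance region of $g$ consists of $\mathsf e_1$, the pairs $(z',g(z'))$, and the pairs $(k,\sigma)$ with $\sum_{\zeta\in\cZ_k}\sigma(\zeta,g(\zeta))>0$. In the first case of the channel, this sum is positive with probability $\frac12+\kappa$ if $u=g(z)$, and with probability $\frac12$ otherwise.

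The type I error probability is therefore $p_0+w(\frac12-\kappa)=\ep$. Distinct messages agree at no more than $Km/2$ points, so the type II error probability is at most
\begin{align*}
p_1+w\Big(\frac12+\frac\kappa2\Big)+\frac{Km}{2L}=\delta-\frac{w\kappa}4+\frac{Km}{2L}.
\end{align*}
This is at most $\delta$ for large $L$.
\end{IEEEproof}

\subsection{Achievability}

The two quantities in Corollary \ref{cor:spectrum} are also achievable error probabilities. For $\cB=\emptyset$, the following is essentially \cite[Theorem 1]{Hay06}.

\begin{theorem}\label{thm:direct}
Let $0<\eta<1$ and $\gamma\ge4\log(1/\eta)+9$. For every $P$ and every $\cB\subset\cY$, there is an $\big(N,\aI(P,\gamma,\cB)+\eta,\aII(P,\gamma,\cB)+\eta\big)$-ID code with
\begin{align*}
\log\log N\ge\gamma-3\log(1/\eta)-7.
\end{align*}
\end{theorem}
\begin{IEEEproof}
Put $q=\lceil4e/\eta\rceil\le12/\eta$, $m=\lfloor\eta^2e^\gamma/192\rfloor$, and $s=\lceil\eta m/2\rceil$. The assumption on $\gamma$ gives $m\ge\eta^2e^\gamma/200$ and $\eta^2m\ge40$. Moreover, $mqe^{-\gamma}\le\eta/16$.

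A uniformly random word in $[q]^m$ agrees with a given word in $s$ or more places with probability at most $\binom msq^{-s}\le(em/(sq))^s\le2^{-s}$. Greedy selection thus gives a set $\cG\subset[q]^m$ of at least $2^s$ words, any two of which agree in fewer than $\eta m/2$ places.

Let $\cT_x=\{y:W(y|x)>e^\gamma PW(y)\}$, so that $PW(\cT_x)\le e^{-\gamma}$. Draw $X_{a,b}$, for $(a,b)\in[m]\times[q]$, independently from $P$. To send $g\in\cG$, the encoder picks $a\in[m]$ uniformly and transmits $X_{a,g(a)}$. The acceptance region is
\begin{align*}
\cD_g:=\Big(\bigcup_a\cT_{X_{a,g(a)}}\Big)\cup\Big(\cB\setminus\bigcup_{a,b}\cT_{X_{a,b}}\Big).
\end{align*}
Define
\begin{align*}
f_{\mathtt I}(x):=W(\cB^c\setminus\cT_x|x),\qquad f_{\mathtt{II}}(x):=W(\cB\setminus\cT_x|x),\qquad
r_{a,b}:=W\Big(\bigcup_{(a',b')\ne(a,b)}\cT_{X_{a',b'}}\,\Big|\,X_{a,b}\Big).
\end{align*}
Then $\E f_{\mathtt I}(X_{a,b})=\aI$, $\E f_{\mathtt{II}}(X_{a,b})=\aII$, and $\E r_{a,b}\le mqe^{-\gamma}\le\eta/16$.

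Suppose that $X_{a,b}$ is transmitted and the output $y$ lies in none of the other sets $\cT_{X_{a',b'}}$. If $y\in\cT_{X_{a,b}}$, then exactly the messages $g'$ with $g'(a)=b$ are accepted. If not, then all messages are accepted when $y\in\cB$, and none when $y\notin\cB$. Hence, for $g'\ne g$,
\begin{align*}
P_gW(\cD_g^c)&\le\frac1m\sum_a\big[f_{\mathtt I}(X_{a,g(a)})+r_{a,g(a)}\big],\\
P_gW(\cD_{g'})&\le\frac1m\sum_a\big[f_{\mathtt{II}}(X_{a,g(a)})+r_{a,g(a)}\big]+\frac\eta2.
\end{align*}

Call $g$ good if the averages of $f_{\mathtt I}$, $f_{\mathtt{II}}$, and $r$ in these bounds are at most $\aI+\eta/4$, $\aII+\eta/4$, and $\eta/4$, respectively. By the inequalities of Hoeffding and Markov, $g$ fails to be good with probability at most $2e^{-\eta^2m/8}+1/4<1/2$. So for some realization at least half of $\cG$ is good. The good messages form a code with the required error probabilities, and
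\begin{align*}
\log N\ge(s-1)\log2\ge\tfrac{19}{40}\,\eta m\log2\ge e^{-7}\eta^3e^\gamma.
\end{align*}
\end{IEEEproof}

\section{Capacity for General Channels}

Let $\bm W=\{W^n\}$ be an arbitrary sequence of channels from $\cX^n$ to $\cY^n$.

\begin{definition}
The $(\ep,\delta)$-ID capacity $\CID(\ep,\delta|\bm W)$ is the supremum of the rates $R$ for which there are $(N_n,\ep_n,\delta_n)$-ID codes for $W^n$ with $\limsup_n\ep_n\le\ep$, $\limsup_n\delta_n\le\delta$, and $\liminf_n\frac1n\log\log N_n\ge R$. The rate $0$ is regarded as always achievable.
\end{definition}

For an input process $\bm X=\{X^n\}$ with output process $\bm Y$, write $\imath_n=\frac1n\log\frac{W^n(Y^n|X^n)}{P_{Y^n}(Y^n)}$. The $\lambda$-transmission capacity is \cite{VH94,Han03}
\begin{align*}
C_\lambda(\bm W)=\sup_{\bm X}\,\sup\Big\{a:\limsup_{n\to\infty}\Pr(\imath_n\le a)\le\lambda\Big\}.
\end{align*}
The bounds of \cite{Hay06} and \cite[Theorem 2]{Wat22} read $C_\ep(\bm W)\le\CID(\ep,\delta|\bm W)\le C_{\ep+\delta}(\bm W)$.

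To state the exact value, let $\underline I^{\ep,\delta}(\bm X\wedge\bm Y)$ be the supremum of all $a$ for which there are sets $\cB_n\subset\cY^n$ with
\begin{align}\label{eq:two}
\limsup_{n\to\infty}\Pr(\imath_n\le a,\ Y^n\notin\cB_n)\le\ep,\qquad
\limsup_{n\to\infty}\Pr(\imath_n\le a,\ Y^n\in\cB_n)\le\delta.
\end{align}
This quantity is nonnegative, because $\Pr(\imath_n\le a)\le e^{na}$.

\begin{theorem}\label{thm:general}
For every $\bm W$ and all $\ep,\delta\ge0$ with $\ep+\delta<1$,
\begin{align*}
\CID(\ep,\delta|\bm W)=\sup_{\bm X}\underline I^{\ep,\delta}(\bm X\wedge\bm Y).
\end{align*}
\end{theorem}
\begin{IEEEproof}
Both sides are nonnegative. If $a>0$ satisfies \eqref{eq:two}, then Theorem \ref{thm:direct} with $\gamma=na$ and $\eta=1/n$ shows that $a$ is achievable.

Conversely, let $R>0$ be achieved by $(N_n,\ep_n,\delta_n)$-ID codes, and let $0<a<R$. With $M_n=\lceil ne^{na}\rceil$, we have $N_n>|\cX^n|^{M_n}$ for large $n$. Corollary \ref{cor:spectrum} with $\gamma=na$ provides $X^n$ and $\cB_n$ for which the two probabilities in \eqref{eq:two} are at most $\ep_n+1/(2\sqrt n)$ and $\delta_n$. Hence the right-hand side is at least $a$.
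\end{IEEEproof}

\begin{corollary}\label{cor:general}
For $\ep+\delta<1$, we have $\CID(\ep,\delta|\bm W)=\CID(\delta,\ep|\bm W)$ and
\begin{align}\label{eq:sandwich}
C_{\max\{\ep,\delta\}}(\bm W)\le\CID(\ep,\delta|\bm W)\le C_{\ep+\delta}(\bm W).
\end{align}
The second inequality is an equality if $\max_{x^n,y^n}W^n(y^n|x^n)\to0$.
\end{corollary}
\begin{IEEEproof}
Replacing $\cB_n$ by its complement gives the symmetry. The choices $\cB_n=\emptyset$ and $\cB_n=\cY^n$ give the lower bound, and adding the two conditions in \eqref{eq:two} gives the upper bound. The last claim follows from Lemma \ref{lem:split}, applied with $\max\{\ep,\Pr(\imath_n\le a)-\delta\}$ in place of $\ep$.
\end{IEEEproof}

\begin{remark}\label{rem:example}
Either inequality in \eqref{eq:sandwich} can be strict, and the information spectrum alone does not determine $\CID$. Let $\cX=\{0,1\}$, $\cY=\{0,1,\mathsf e,\mathsf e'\}$, and $\max\{\ep,\delta\}<p\le\ep+\delta$. Consider two channels that output $x^n$ with probability $1-p$. Otherwise, the first outputs $(\mathsf e,\ldots,\mathsf e)$, and the second outputs a uniformly random string in $\{\mathsf e,\mathsf e'\}^n$.

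For every input, $\imath_n$ has the same law under both channels, and $C_{\max\{\ep,\delta\}}=0$ while $C_{\ep+\delta}=\log2$. For the first channel and $a\ge0$, the string $(\mathsf e,\ldots,\mathsf e)$ contributes $p$ to one of the probabilities in \eqref{eq:two}, so $\CID=0$. For the second, the uniform input and Lemma \ref{lem:split} give $\CID=\log2$.
\end{remark}

\begin{remark}
If the decoder may randomize, the capacity is $C_{\ep+\delta}(\bm W)$ for every $\bm W$. For achievability, the receiver appends a fair coin flip to each output letter. This leaves $\imath_n$ unchanged and enforces the condition in Corollary \ref{cor:general}. For the converse, the proof of Theorem \ref{thm:converse} applies unchanged to $[0,1]$-valued tests, and we add the two inequalities in \eqref{eq:converse}.
\end{remark}

\section{Second-Order Coding Rate}

From now on, $W^n$ is the $n$-fold product of a DMC $W$ with capacity $C$. Let $V_\lambda$ be the minimum (for $\lambda<1/2$) or the maximum (for $\lambda\ge1/2$) of the variance of $\imath(X,Y)$ over capacity-achieving input distributions. For every DMC and $0<\lambda<1$, it is known \cite{Hay09,PPV10} that
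\begin{align}\label{eq:strassen}
\log M^\star(\lambda|W^n)=nC+\sqrt{nV_\lambda}\,\Phi^{-1}(\lambda)+o(\sqrt n).
\end{align}

\begin{theorem}\label{thm:second}
Let $C>0$, $\ep,\delta>0$, and $\lambda=\ep+\delta<1$. Then
\begin{align*}
\log\log N^\star(\ep,\delta|W^n)=nC+\sqrt{nV_\lambda}\,\Phi^{-1}(\lambda)+o(\sqrt n).
\end{align*}
If $V_\lambda>0$, the remainder is $O(\log n)$.
\end{theorem}

The coefficient $\sqrt{V_\lambda}\,\Phi^{-1}(\lambda)$ is continuous in $\lambda$. It is therefore also the second-order $(\ep,\delta)$-ID capacity as defined in \cite{Wat22}, where the error constraints need only hold in the limit. Letting $\delta\to0$ recovers \cite[Theorem 3]{Wat22}.

\subsection{Proof of achievability}

Let $P$ achieve the capacity with variance $V_\lambda$, and use the input distribution $P^n$. Put $\eta=1/\sqrt n$ and $\gamma=nC+\sqrt{nV_\lambda}\,\Phi^{-1}(\lambda)-c$. For a sufficiently large constant $c$ and all large $n$,
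\begin{align*}
\Pr\big(\imath(X^n,Y^n)\le\gamma\big)\le\lambda-3\eta.
\end{align*}
This follows from the Berry--Esseen theorem if $V_\lambda>0$, and the probability is zero if $V_\lambda=0$.

Since $C>0$, the distribution $PW$ is not a point mass, so $\max_{y^n}(PW)^n(y^n)\le\eta$ for large $n$. Lemma \ref{lem:split}, applied with $(\ep-2\eta,\delta-\eta)$, gives a set $\cB$ with $\aI\le\ep-\eta$ and $\aII\le\delta-\eta$. Theorem \ref{thm:direct} then yields $\log\log N^\star(\ep,\delta|W^n)\ge\gamma-\frac32\log n-7$. \hfill\IEEEQED

\subsection{Proof of converse}

For $V_\lambda>0$, the upper bound with remainder $O(\log n)$ is proved in \cite[Section VI-B]{Wat22} by means of \cite{TT13}. The following argument gives the remainder $o(\sqrt n)$ in all cases.

Fix $0<\eta<(1-\lambda)/2$, and put $M'=M^\star(\lambda+2\eta|W^n)+1$, $e^\gamma=M'/\eta$, and $M=\lceil e^\gamma/\eta^2\rceil$. If $N^\star>|\cX|^{nM}$, Corollary \ref{cor:spectrum} gives an input with $\Pr(\imath(X^n,Y^n)\le\gamma)\le\lambda+\eta$. By Shannon's random coding bound (see \cite{PPV10}), some transmission code of size $M'$ then has average error probability at most
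\begin{align*}
\Pr(\imath(X^n,Y^n)\le\gamma)+M'e^{-\gamma}\le\lambda+2\eta.
\end{align*}
This contradicts the definition of $M'$. Hence $\log\log N^\star\le\log M^\star(\lambda+2\eta|W^n)+O(\log n)$. It remains to apply \eqref{eq:strassen} and let $\eta\to0$. \hfill\IEEEQED

\section{Third-Order Term for the Erasure Channel}

Let $W$ be the binary erasure channel with erasure probability $0<p<1$, so that $C=(1-p)\log2$ and $V=p(1-p)(\log2)^2$. For this channel, the remainder in \eqref{eq:strassen} is $O(1)$ \cite{PPV10}. Identification behaves differently.

\begin{theorem}\label{thm:third}
For the binary erasure channel, $\ep,\delta>0$, and $\lambda=\ep+\delta<1$,
\begin{align*}
\log\log N^\star(\ep,\delta|W^n)=nC+\sqrt{nV}\,\Phi^{-1}(\lambda)+\frac12\log n+O(\log\log n).
\end{align*}
\end{theorem}

We write the output as $(S,x_S)$, where $S\subset[n]$ is the set of unerased positions. Put
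\begin{align*}
w_k:=\Pr(|S|=k),\qquad k_0:=\big\lfloor n(1-p)+\sqrt{np(1-p)}\,\Phi^{-1}(\lambda)\big\rfloor.
\end{align*}
The claim is that $\log N^\star$ equals $\sqrt n\,2^{k_0}$ up to polylogarithmic factors in $n$. By the Berry--Esseen theorem and Stirling's formula, there are constants $a_1,a_2>0$ such that
\begin{align}\label{eq:binomial}
\big|\Pr(|S|\le k_0)-\lambda\big|\le\frac{a_2}{\sqrt n},\qquad\max_kw_k\le\frac{a_2}{\sqrt n},\qquad\min_{|k-k_0|\le\sqrt n}w_k\ge\frac{a_1}{\sqrt n}.
\end{align}
Throughout, $n$ is large, and constants depend only on $p$, $\ep$, and $\delta$.

\subsection{Proof of achievability}

Let $k_1=k_0-\lceil(2a_2+3)/a_1\rceil$ and $m=2^{k_1}$. By \eqref{eq:binomial}, $\Pr(|S|\le k_1)\le\lambda-(a_2+3)/\sqrt n$. Let $\cF$ be a family of sets of size at most $k_1$ that is maximal subject to
\begin{align*}
\Pr(S\in\cF)\le\delta-(a_2+2)/\sqrt n.
\end{align*}
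Each single set has exponentially small probability, so maximality gives $\Pr(|S|\le k_1,\ S\notin\cF)\le\ep$.

Each message $i\in[N']$ receives its own codebook $X_{i,1},\ldots,X_{i,m}$, with all words independent and uniform on $\{0,1\}^n$. The encoder sends a uniformly chosen word of this codebook. The region $\cD_i$ consists of all outputs with $S\in\cF$, and all outputs with $|S|>k_1$ that are consistent with some $X_{i,a}$. The type I error probability is then at most $\ep$.

Let $\psi(x,x')=\Pr(|S|>k_1,\ x_S=x'_S)$. For uniform $X$, fixed $x'$, and an independent copy $S'$ of $S$,
\begin{align*}
\E\psi(X,x')=\sum_{k>k_1}w_k2^{-k}\le\frac{a_2}{m\sqrt n},\qquad
\E\psi(X,x')^2\le\frac1m\E\,2^{-|S'\setminus S|}=\frac{\theta^n}m,
\end{align*}
where $\theta=1-p(1-p)/2<1$. Let $\cZ_i$ be the set of $x'$ with $\sum_a\psi(X_{i,a},x')>(a_2+1)/\sqrt n$. Chebyshev's inequality gives $\Pr(x'\in\cZ_i)\le n\theta^n$. By Markov's inequality, $|\cZ_i|\le2^n\theta^{n/2}$ with probability at least $3/4$.

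Condition on a codebook $i$ with this property, and put $s=\lceil m/\sqrt n\rceil$. For $j\ne i$, codebook $j$ has $s$ or more words in $\cZ_i$ with probability at most
\begin{align*}
\binom ms\theta^{ns/2}\le\big(e\sqrt n\,\theta^{n/2}\big)^s\le\theta^{ns/4}.
\end{align*}
Take $N'=\lfloor\theta^{-ns/4}/4\rfloor$, and call $i$ good if every other codebook has fewer than $s$ words in $\cZ_i$. Each $i$ is good with probability at least $1/2$, so for some realization at least half of the messages are good. For good $i$ and any $j\ne i$,
\begin{align*}
P_jW^n(\cD_i)\le\Pr(S\in\cF)+\frac{a_2+1}{\sqrt n}+\frac{s-1}m\le\delta.
\end{align*}
Hence $\log N^\star\ge\log(N'/2)=\Omega(\sqrt n\,2^{k_0})$. \hfill\IEEEQED

\subsection{Proof of converse}

Put $\ell=\log n$ and $M=\lceil2^{k_0}n^{-1/2}\ell^6\rceil$. We show that no code has $N\ge n2^{nM}$, which gives $\log N^\star=O(\sqrt n\,2^{k_0}\ell^6)$.

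The number $M$ of samples is too small for Lemma \ref{lem:cover} to be useful at $|S|\approx k_0$, and we proceed as follows. Two messages that share $M$ samples cannot put much mass on large atoms, since those atoms would cause type II errors. Without large atoms, their marginals on about $k_0$ positions are close to polynomials of low degree. Such polynomials can be learned from $M$ samples.

\emph{Step 1: Two messages with common samples.}
Suppose that $N\ge n2^{nM}$. Let $J$ be uniform on $[N]$, and given $J$, let $X_1,\ldots,X_M\in\{0,1\}^n$ be independent samples from $P_J$. Let $I$ be a conditionally independent copy of $J$ given the samples. Then $(I,X_1,\ldots,X_M)$ has the same law as $(J,X_1,\ldots,X_M)$. Summing over the values $\bm x$ of the samples, we get
\begin{align*}
\Pr(I=J)=\sum_{\bm x,j}\Pr(j,\bm x)\Pr(j|\bm x)\le\frac{2^{nM}}N\le\frac1n.
\end{align*}

Let $P_i^S$ be the marginal of $P_i$ on the positions in $S$, and let $\cD_i^S=\{z:(S,z)\in\cD_i\}$. With $S$ an independent uniform $k$-subset of $[n]$, define
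\begin{align*}
d_k:=\E\,d(P_I^S,P_J^S),\qquad\Delta_k:=\E\big[P_I^S(\cD_I^S)-P_J^S(\cD_I^S)\big].
\end{align*}
Then $\Delta_k\le d_k\le1$, and $d_k$ is nondecreasing in $k$. Lemma \ref{lem:cover} for the noiseless channel on $\{0,1\}^S$, together with the triangle inequality, gives $d_k\le\sqrt{2^k/M}$. Using this bound for $k\le k_0-2\log_2n$ and monotonicity for the remaining $k\le k_0$, we obtain $\sum_{k\le k_0}d_k=O(\ell d_{k_0})+o(1)$.

The error constraints imply $\sum_kw_k\Delta_k\ge(1-\lambda)\Pr(I\ne J)\ge1-\lambda-1/n$. With \eqref{eq:binomial}, this yields
\begin{align}\label{eq:budget}
\sum_{k>k_0}w_k(1-\Delta_k)\le\frac{a_2}{\sqrt n}+\frac1n+\sum_{k\le k_0}w_kd_k\le\frac{a_2+O(\ell d_{k_0})+o(1)}{\sqrt n}.
\end{align}
Put $t=\sqrt{n/\ell}$. The terms on the left are nonnegative, and the right-hand side is $O(\ell/\sqrt n)$. Hence some integer $k_2\in[k_0+t/2,k_0+t]$ satisfies
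\begin{align*}
\omega:=1-\Delta_{k_2}=O(\ell/t)=O(\ell^{3/2}n^{-1/2}).
\end{align*}

\emph{Step 2: Large atoms have small total mass.}
Let $U$ be an independent uniform $k_2$-subset of $[n]$. By the definition of $\omega$,
\begin{align}\label{eq:omega}
\E\big[1-P_I^U(\cD_I^U)\big]\le\omega,\qquad\E\,P_J^U(\cD_I^U)\le\omega.
\end{align}
Put $\tau=2^{-k_0}\ell^{-3}$, $\cH_j=\{z\in\{0,1\}^U:P_j^U(z)>\tau\}$, and $h=\E\,P_J^U(\cH_J)$. Let $Z_a=(X_a)_U$, and let $m(z)$ be the number of indices $a$ with $Z_a=z$. Call $a$ useful if
\begin{align*}
Z_a\in\cH_J,\qquad Z_a\in\cD_I^U,\qquad m(Z_a)\le2P_J^U(Z_a)/\tau.
\end{align*}
The first condition holds with probability $h$. The second fails with probability at most $\omega$, by \eqref{eq:omega}, because $X_a$ is also a sample from $P_I$. Given $J$, $U$, and $Z_a=z\in\cH_J$, failure of the third implies $m(z)-1>P_J^U(z)/\tau$. Since $m(z)-1$ has conditional mean at most $MP_J^U(z)$, this has probability at most $M\tau$. Thus $a$ is useful with probability at least $h-\omega-M\tau$.

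By the second and third conditions, $P_J^U(\cD_I^U)$ is at least $\tau/2$ times the number of useful indices. Taking expectations and using \eqref{eq:omega}, we get $\omega\ge\frac12M\tau(h-\omega-M\tau)$. Since $M\tau\sim\ell^3n^{-1/2}$,
\begin{align}\label{eq:heavy}
h\le\omega+M\tau+\frac{2\omega}{M\tau}=O(\ell^{-3/2}).
\end{align}

\emph{Step 3: The remaining mass has low degree.}
Fix an integer constant $c>a_2/a_1$, and put $k=k_0+c<k_2$. Let $S$ be a uniform $k$-subset of $U$, which is then a uniform $k$-subset of $[n]$. Let $\nu_j$ be the restriction of $P_j^U$ to the complement of $\cH_j$. For $T\subset U$, write $\chi_T(z)=(-1)^{\sum_{b\in T}z_b}$ and $\hat\nu_j(T)=\sum_z\nu_j(z)\chi_T(z)$. Since $\nu_j\le\tau$, Parseval's identity gives
\begin{align}\label{eq:parseval}
\sum_{T\subset U}\hat\nu_j(T)^2=2^{k_2}\sum_z\nu_j(z)^2\le2^{k_2}\tau.
\end{align}
The marginal of $\nu_j$ on $S$ is $\nu_j^S=2^{-k}\sum_{T\subset S}\hat\nu_j(T)\chi_T$. Put $r=k_2/2-2\sqrt{n\ell}$, and let $g_j$ be the part of this sum with $|T|\le r$. By the Cauchy--Schwarz inequality and Parseval's identity,
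\begin{align*}
\|\nu_j^S-g_j\|_1^2\le\sum_{T\subset S,\ |T|>r}\hat\nu_j(T)^2.
\end{align*}
A set $T\subset U$ lies in $S$ only if the $k_2-k\le t$ deleted positions all avoid it. For $|T|>r$, this has probability at most
\begin{align*}
\Big(1-\frac r{k_2}\Big)^{k_2-k}\le2^{k-k_2}\exp\Big(\frac{4t\sqrt{n\ell}}{k_2}\Big)=O(2^{k-k_2}).
\end{align*}
With \eqref{eq:parseval}, we get $\E\|\nu_J^S-g_J\|_1=O(\sqrt{2^k\tau})=O(\ell^{-3/2})$. Put $e_j=\|P_j^S-g_j\|_1$. Since $\E\|P_J^S-\nu_J^S\|_1=h$, the bound \eqref{eq:heavy} gives
\begin{align}\label{eq:approx}
\E e_I=\E e_J=O(\ell^{-3/2}).
\end{align}

\emph{Step 4: Learning the low-degree part.}
We use Yatracos' argument from density estimation \cite{Yat85,DL01}. Let $v$ be the dimension of the span of $\{\chi_T:T\subset S,\ |T|\le r\}$. Since $k/2-r\ge\sqrt{n\ell}$, Hoeffding's inequality gives $v\le2^ke^{-2n\ell/k}\le2^kn^{-2}$. The sets $\{z:g(z)>0\}$, with $g$ in this span, form a class $\cA$ of Vapnik--Chervonenkis dimension at most $v$.

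Let $\tilde P^S$ be the empirical distribution of the samples restricted to $S$. The Vapnik--Chervonenkis inequality \cite[Chapters 3 and 4]{DL01} states that
\begin{align}\label{eq:vc}
\E\sup_{A\in\cA}\big|\tilde P^S(A)-P_J^S(A)\big|=O\Big(\sqrt{\frac{v\log M}M}\Big),
\end{align}
with an absolute constant. The right-hand side is $O(n^{-1/4})$, and the same bound holds with $I$ in place of $J$.

The set $A=\{g_I>g_J\}$ belongs to $\cA$ and maximizes $\sum_{z\in A}(g_I(z)-g_J(z))$ over all sets. Therefore
\begin{align*}
d(P_I^S,P_J^S)\le\sum_{z\in A}\big(g_I(z)-g_J(z)\big)+e_I+e_J\le P_I^S(A)-P_J^S(A)+2e_I+2e_J.
\end{align*}
By \eqref{eq:approx} and \eqref{eq:vc}, we conclude that $d_{k_0+c}=O(\ell^{-3/2})$.

Now return to \eqref{eq:budget}. By the monotonicity of $d_k$, its right-hand side is $(a_2+o(1))/\sqrt n$. The first $c$ terms on its left-hand side already sum to at least $(ca_1-o(1))/\sqrt n$. This contradicts $c>a_2/a_1$. \hfill\IEEEQED

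\section{Discussion}

We have determined the first-order ID capacity of general channels and the second-order rate of DMCs without requiring either error probability to vanish. At these orders, identification with error probabilities $(\ep,\delta)$ is equivalent to transmission with error probability $\ep+\delta$, provided that the decoding failures can be divided between acceptance and rejection in the right proportion. Theorem \ref{thm:general} accounts exactly for the cases in which they cannot.

The equivalence does not extend to the third order, as Theorem \ref{thm:third} shows. We have not determined the third-order term of a general DMC. Our argument for the erasure channel uses the fact that the receiver observes the noise level, and we do not know the answer for the binary symmetric channel. It also remains open whether the $O(\log\log n)$ term in Theorem \ref{thm:third} can be replaced by $O(1)$.

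\end{document}
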